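# Arakelov–Parshin rigidity for families of irregular varieties

Claude

*Autonomous unpublished manuscript*

A finiteness theorem for families over a fixed curve needs two ingredients: a bound on the number of deformation types, and the absence of deformations. For families of curves both are classical.

**0.1 Theorem** [Parshin68, Arakelov71]. *Let $U$ be a smooth complex curve. Every non-isotrivial family of smooth projective curves of genus at least two over $U$ is rigid, and there are only finitely many such families of a given genus.*

The first ingredient is available in all dimensions.

**0.2 Theorem** [Kovács-Lieblich10]. *The families of canonically polarized manifolds over $U$ with a fixed Hilbert polynomial have finitely many deformation types.*

The second is not. The product of a non-isotrivial family with a fixed curve can be deformed by moving that curve. Viehweg and Zuo suggested that positivity of the cotangent bundle should restore rigidity.

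**0.3 Problem** [Viehweg-Zuo02, 1.5(c) and the discussion following it]. Is a non-isotrivial family rigid if the cotangent bundle of its general fibre is ample, or big?

**0.4** The following results are the closest to ours.

[Faltings83] found non-rigid families of abelian varieties without isotrivial factors. [Viehweg-Zuo02] and [Kovács05] proved rigidity when the Kodaira–Spencer class has non-zero top power. [Patakfalvi14] treated complete families of iterated Kodaira fibrations, and [Sun-Yu-Zuo26] gives criteria for certain Calabi–Yau families.

[Lawrence-Sawin20] and [JKLM22] study the monodromy of families of smooth subvarieties of a fixed abelian variety. Together with [Krämer-Maculan25], this leads to finiteness theorems over number fields for certain varieties with globally generated cotangent bundle.

**0.5** Let $f:X\to U$ be a family with fibre $F$. The classes in $H^1(F,\mathbb Q)$ with finite monodromy orbit form a Hodge substructure [Deligne71, 4.1.2]. Its orthogonal complement is the first cohomology of a quotient $B$ of $\operatorname{Alb}F$, which we call the *variable part*. Let $d(f)$ be the dimension of the image of $F$ in $B$. Thus $d(f)>0$ if and only if the monodromy on $H^1(F,\mathbb Q)$ is infinite.

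**0.6 Main Theorem.** *A non-isotrivial family $f:X\to U$ of canonically polarized manifolds of dimension $n$ is rigid in each of the following cases.*

- (0.6.1) *$d(f)=n$.*
- (0.6.2) *$d(f)=n-1>0$ and the general fibre has big cotangent bundle.*
- (0.6.3) *For some fibre $F$, the Albanese map is birational onto its image, and no finite étale cover of $F$ is birational to a product of two varieties of positive dimension.*

Nothing is assumed about the degenerations of $f$ or the singularities of the Albanese image. The last condition in (0.6.3) holds if $\Omega_F$ is big, by (1.3). So (0.3) has a positive answer in every dimension for fibres with generically injective Albanese map. Combining (0.6) with (0.2) gives:

**0.7 Corollary.** *Fix $U$ and a Hilbert polynomial. There are only finitely many non-isotrivial families satisfying one of the conditions of (0.6).*

For surfaces, (0.6.1) and (0.6.2) cover all positive values of $d(f)$.

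**0.8 Corollary.** *A family of canonically polarized surfaces with big cotangent bundle is rigid if its monodromy on $H^1$ is infinite.*

In higher dimensions the proof gives a reduction.

**0.9 Theorem.** *Suppose that there is a non-isotrivial, non-rigid family whose fibres have ample cotangent bundle. Then every such family of smallest fibre dimension has finite monodromy on $H^1$.*

**0.9.1 Remark.** We do not settle (0.3) in full. In particular, the method says nothing when $H^1(F)=0$, and it does not cover ramified covers of a fixed abelian variety.

The proof contracts the class of a deformation with a holomorphic one-form and evaluates the result at the zeros of that form. This gives the derivative of the relative periods, as in the theory of abelian differentials on curves (cf. [Möller06]). Positivity of the Hodge bundle forces the characteristic polynomial of this derivative to be parallel. We then group the zeros according to the value of the derivative and add them up in the abelian variety. Conormal varieties and their Gauss maps also play a central role in [JKLM22].

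**Definitions and Notation.** We work over $\mathbb C$, and varieties are irreducible. A *family* is a smooth projective morphism whose fibres are connected and have ample canonical bundle. It is *isotrivial* if its fibres are isomorphic to each other.

A *deformation* of $X\to U$ is a family $\mathcal X\to U\times T$, where $T$ is a smooth curve and $\mathcal X_{t_0}\simeq X$ for some $t_0\in T$. We call $X\to U$ *rigid* if in every deformation $\mathcal X_t\simeq X$ over $U$ for all $t$. A rigid family is the only member of its deformation type.

A vector bundle $\mathcal E$ is *big* if $S^m\mathcal E\otimes L^{-1}$ is generically generated by global sections for some $m>0$ and some ample $L$. We write $\mathbb P(\mathcal E)$ for the bundle of lines in $\mathcal E$.

For a subvariety $Z$ of an abelian variety, $\langle Z\rangle$ is the abelian subvariety generated by $Z-Z$. An invariant one-form restricts to zero on $Z$ if and only if it does so on $\langle Z\rangle$.

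We often use that a connected finite étale cover of a product is dominated by a product of such covers.

## §1. Four lemmas on families

**1.1 Lemma.** *Let $M$ be a smooth variety, $T$ a smooth curve and $\mathcal G\to M\times T$ a family. If the isomorphism class of the fibre over $(m,t)$ is independent of $t$, then all the $\mathcal G_t$ are isomorphic over $M$.*

*Proof.* Fix $t_1\in T$. The scheme $I=\operatorname{Isom}(\mathcal G_{t_1}\times T,\mathcal G)$ is finite and unramified over $M\times T$. The family over $\{m\}\times T$ is analytically locally trivial [Fischer-Grauert65]. So the identity over $(m,t_1)$ lies on a curve in $I$ dominating $\{m\}\times T$.

Hence some irreducible component of $I$ dominates $M\times T$ and contains the identity section over $M\times\{t_1\}$. This component is étale, since the base is normal. Because it has such a section, it is of the form $M\times T'$. $\square$

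Similarly, an isotrivial family over a smooth base becomes a product on a finite étale cover.

**1.2 Lemma.** *A family over a curve is isotrivial if uncountably many of its fibres lie in countably many birational classes. This holds, in particular, if they are dominated by a fixed variety.*

*Proof.* Birational canonically polarized manifolds are isomorphic. So the map to the quasi-projective moduli scheme [Viehweg95] has an infinite fibre, and is constant. For the last statement, a fixed variety dominates only finitely many birational classes of varieties of general type [Maehara83], [Hacon-McKernan06]. $\square$

**1.3 Lemma.** *Let $G,Z,F$ be projective manifolds of positive dimension. If there is a dominant, generically finite map $G\times Z\dashrightarrow F$, then $\Omega_F$ is not big.*

*Proof.* Suppose that $S^m\Omega_F\otimes L^{-1}$ is generically generated. We may take $L$ very ample. Choose a general point $(g,z)$ and $0\ne w\in T_zZ$. Choose a section $\sigma$ of $S^m\Omega_F\otimes L^{-1}$ that is non-zero on the image of $(0,w)\in T_{(g,z)}(G\times Z)$. Choose $\ell\in H^0(L)$ vanishing at the image of $(g,z)$ but not on the whole image of $G\times\{z\}$.

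The pull-back of $\ell\sigma$ extends to a holomorphic symmetric differential on $G\times Z$. Its value on $(0,w)$ is a non-constant holomorphic function on $G\times\{z\}$, which is absurd. $\square$

**1.4 Lemma.** *A morphism from a canonically polarized manifold $F$ onto an abelian variety $B\ne0$ is not smooth over the complement of a closed subset of codimension at least two.*

*Proof.* Suppose that it is smooth over such an open set $B^\circ$. By purity, after replacing $B$ by an étale cover, we may assume that the fibres over $B^\circ$ are connected.

If the resulting family is not isotrivial, then some symmetric power of the logarithmic cotangent bundle of a compactification of $B^\circ$ contains a line bundle $L$ with $\kappa(L)>0$ [Viehweg-Zuo02, 1.4(i)]. Since $\Omega_{B^\circ}$ is trivial, $L^{-1}$ has a non-zero section on $B^\circ$. This produces non-constant regular functions on $B^\circ$, which is impossible.

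So the family is isotrivial. By purity again, $F$ is dominated by the product of a fibre and an abelian variety of dimension $\dim B$. Then $F$ is not of general type. $\square$

## §2. Conormal varieties

**2.1** Let $B\ne0$ be an abelian variety and $V=H^0(B,\Omega_B)$, so that $V^*=\operatorname{Lie}B$. For a subvariety $\Sigma\subset B$, let $\Lambda_\Sigma\subset B\times V$ be the closure of the conormal bundle of its smooth locus. It has dimension $\dim V$, and the one-form $\langle\alpha,dy\rangle$ vanishes on it.

The next lemma is due to [Weissauer11]. We include its short proof.

**2.2 Lemma.** *If $\Sigma$ has finite stabilizer, then $\gamma:\Lambda_\Sigma\to V$ is generically finite.*

*Proof.* The differential of $\langle\alpha,dy\rangle$ vanishes on $\Lambda_\Sigma$. So the tangent spaces of a general fibre $\gamma^{-1}(\alpha)$ lie in the annihilator of $T_\alpha\gamma(\Lambda_\Sigma)$, and for dimension reasons they equal it. The components of the fibre are therefore translates of an abelian subvariety.

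There are countably many abelian subvarieties, so one of them occurs for a dense set of fibres. It stabilizes $\Sigma$, and hence is zero. $\square$

**2.3** Let $\Sigma$ be a finite union of subvarieties with finite stabilizers, and let $\Lambda$ be the union of their conormal varieties. Over a small general ball in $V$, the sheets of $\Lambda$ are graphs of maps $y_1,\dots,y_N$ to $B$. We lift them to $V^*$ and put $\varphi_i(\alpha)=\langle\alpha,y_i(\alpha)\rangle$. Then
$$d\varphi_i=y_i. \tag{2.3.1}$$
In particular, $dy_i:V\to V^*$ is *symmetric*. Its image is $T_{y_i}\Sigma$. The sum $\sum y_i$ defines a rational map $V\dashrightarrow B$, so it is constant.

Let $h$ be a rational map from $\Lambda$ to a variety, with restriction $h_i$ to the $i$-th sheet. The *block* of $i$ is the set of $j$ such that $h_j=h_i$ as functions of $\alpha$. Let $\bar y_i$ be the mean of the $y_j$ over this block. The corresponding sum defines a rational map $\Lambda\dashrightarrow B$. The map $d\bar y_i$ is again symmetric.

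**2.4 Lemma.** *If every $h_i$ is constant in the direction of $\beta\in V$, then $d\bar y_i(\beta)=0$.*

*Proof.* Over a general line $\alpha+\mathbb C\beta$, the map $h$ is constant on each component of the inverse image that dominates the line. So a block corresponds to a union of such components. Its sum is a rational map from the line to $B$, and is constant. $\square$

**2.5 Lemma.** *Let $F$ be a projective manifold and $a:F\to B$ a morphism inducing an isogeny $\operatorname{Alb}F\to B$. Suppose that $W=a(F)$ has finite stabilizer. For every rational map $h$ on $\Lambda_W$, one of the following holds.*

- (2.5.1) *All $\bar y_i$ are constant.*
- (2.5.2) *The difference $y_i-y_j$ is constant whenever $i$ and $j$ are in the same block.*
- (2.5.3) *There is an isogeny $(p',p''):B\to B'\times B''$, with $B',B''\neq0$, such that $\dim W=\dim p'(W)+\dim p''(W)$.*

*Proof.* The sum over a block is a rational map $\Lambda_W\dashrightarrow B$. It is constant on the general fibres of $\Lambda_W\to W$, which are vector spaces. So it comes from a rational map on $W$, and gives a morphism $F\to B$. By the Albanese property there is an $e\in\operatorname{End}(B)\otimes\mathbb Q$ with
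$$d\bar y_i=e\,dy_i\qquad\text{for all }i.$$
Averaging over a block gives $e\,dy_i=e^2dy_i$. The tangent spaces of $W$ span $V^*$, so $e^2=e$. If $e=0$ we get (2.5.1), and if $e=1$ we get (2.5.2).

In any case $\langle\alpha,e\,dy_i\rangle=\langle\alpha,d\bar y_i\rangle=0$. Thus, at a general $y\in W$, a general conormal vector annihilates $e(T_yW)$. Hence $e$ preserves $T_yW$, and
$$T_yW=e(T_yW)\oplus(1-e)(T_yW).$$
If $e\ne0,1$, multiples of $e$ and $1-e$ give (2.5.3). $\square$

## §3. Deformations and the zeros of one-forms

**3.1 Notation and Assumptions.** Let $\mathcal X\to S=U\times T$ be a family over a product of smooth curves, with fibres $F_{s,t}$. Let $C$ be the smooth compactification of $U$. We freely replace $U$ and $T$ by finite surjective covers. *Very general* means that $t$ lies outside a countable set, and $s$ lies outside a countable set depending on $t$.

Let $\mathcal A\to S$ be the Albanese scheme. The Albanese torsor has finite order, so there is an $S$-morphism $\mathcal X\to\mathcal A$ that is a fixed positive multiple of an Albanese map on each fibre. We may assume that all endomorphisms of the geometric generic fibre of $\mathcal A$ are defined over $S$. Then every abelian subvariety of a very general fibre extends to an abelian subscheme.

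Let $\mathcal B$ be a quotient of $\mathcal A$ and $a:\mathcal X\to\mathcal B$ the induced map. The number $\dim a(F_{s,t})$ is constant: it is the largest $k$ with $(a^*\theta)^k\neq0$ in cohomology, where $\theta$ is a polarization.

An abelian scheme is *constant along $T$* if its period map is independent of $t$. After adding a level structure, such a scheme is the pull-back of an abelian scheme over $U$.

**3.2** Apply semistable reduction [KKMS73] over the algebraic closure of $\mathbb C(T)$. The required base change only prescribes divisibility of the ramification indices over $C\setminus U$, so it can be defined over $\mathbb C$.

After spreading out, $\mathcal X_t$ has, for general $t$, a semistable model $g:Y\to C$ that deforms locally trivially over $C$ as $t$ varies. This deformation has a class
$$\nu\in H^1(Y,\Theta),\qquad \Theta=\Omega_{Y/C}(\log)^*.$$
Here we use that the set of degenerate fibres does not move with $t$.

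The sheaves $R^ig_*\mathcal O_Y$ are locally free and commute with base change. The sheaf $g_*\Omega_{Y/C}(\log)$ is the canonical extension of the Hodge bundle, and is dual to $R^1g_*\mathcal O_Y$ [Steenbrink76]. Let $E$ be its direct summand corresponding to $\mathcal B$.

Every such weight one Hodge bundle has a Fujita decomposition [Fujita78], [Kollár87]:
$$E=E^+\oplus E^0.$$
Here $E^+$ is ample or zero. The bundle $E^0$ is unitary flat on $C$, and over $U$ it comes from a local subsystem of $H^1(B_{s,t},\mathbb C)$.

Contraction with $\nu$ gives a map $\psi:E\to R^1g_*\mathcal O_Y$. The target has nef dual, so
$$\psi(E^+)=0. \tag{3.2.1}$$
Over $U$, the map $\psi$ is the $t$-derivative of the period map of $\mathcal B$, followed by the injection $a^*$.

**3.3 Definition.** Let $a:F\to B$ be a fibre of $a$. A subvariety $\Sigma\subset B$ is *critical* if for every $(y,\alpha)\in\Lambda_\Sigma$ the form $a^*\alpha$ has a zero in $a^{-1}(y)$.

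It suffices to check this for general $(y,\alpha)$. For example, $a(F)$ is critical. If an abelian subvariety $K$ stabilizes a critical $\Sigma$, then $\Sigma/K$ is critical for $F\to B/K$.

**3.4** Let $\mathcal S\subset\mathcal B$ be a subvariety dominating $S$. Assume that the components of its very general fibre are critical and have finite stabilizers. The maps $y_i$ and $\varphi_i$ of (2.3) now depend holomorphically on $(\alpha,s,t)$ in a small polydisc. After a finite extension of function fields, we can choose zeros $x_i$ of $a^*\alpha$ with $a(x_i)=y_i$, depending algebraically on $([\alpha],s,t)$.

Fix a very general $t$. We obtain a projective manifold $Z$, a generically finite surjection $\pi:Z\to\mathbb P(E)$, and $C$-morphisms $x_1,\dots,x_N:Z\to Y$. Put $\mathcal L=\pi^*\mathcal O(1)$, and let $p:Y_Z=Y\times_CZ\to Z$ be the projection.

For a pair $i,j$, regard $x_i,x_j$ as sections of $p$ and form the complex
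$$\mathcal C=[\,\mathcal O_{Y_Z}\longrightarrow x_{i*}\mathcal O_Z\oplus x_{j*}\mathcal O_Z\,]$$
in degrees $0$ and $1$. Then $R^0p_*\mathcal C=0$, and $\mathcal H=R^1p_*\mathcal C$ fits into an exact sequence of vector bundles, compatible with base change:
$$0\to\mathcal O_Z\to\mathcal H\to R^1p_*\mathcal O_{Y_Z}\to0. \tag{3.4.1}$$

The tautological form $\alpha$ vanishes along $x_i$ and $x_j$ generically, and hence everywhere. So it defines a morphism from the pull-back of $\Theta$ to $\mathcal C\otimes p^*\mathcal L$. The image of $\nu$ is a section
$$\kappa_{ij}\in H^0(Z,\mathcal H\otimes\mathcal L)$$
that lifts $\psi(\alpha)$.

**3.5 Proposition.** *In the situation of (3.4), suppose that $\mathcal B=\mathcal B_0\times T$. Put*
$$h_i=\partial_t\varphi_i-\frac1N\sum_j\partial_t\varphi_j .$$

- (3.5.1) *For very general $(s,t)$, the $h_i$ are the branches of a rational function $h$ on $\Lambda$. For fixed $t$, the coefficients of $\prod_i(z-h_i)$ are parallel sections of the bundles $S^k(E^0)^*$.*
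- (3.5.2) *Form the blocks using $h$. If the $\bar y_i$ are independent of $\alpha$, then so are the $\partial_ty_i$, and the $h_i$ are linear in $\alpha$.*

*Proof.* Here $\psi=0$, so $\kappa_{ij}\in H^0(Z,\mathcal L)$. We compute its value at a general point.

Since $B_{s,t}$ is independent of $t$, the form $\alpha$ pulls back to an absolute one-form $\tilde\alpha$ on $\mathcal X|_{\{s\}\times T}$. The class $\nu|_F$ is represented by $v_k-v_l$, where the $v_k$ are local lifts of $\partial_t$. Its contraction with $\alpha$ is the coboundary of the functions $\tilde\alpha(v_k)$.

The value of $\tilde\alpha(v_k)$ at $x_i$ does not depend on the lift, because $\tilde\alpha$ vanishes on $T_{x_i}F$. Using the lift $\partial_tx_i$, we see that this value is $\langle\alpha,\partial_ty_i\rangle=\partial_t\varphi_i$. Thus, up to a fixed sign,
$$\kappa_{ij}=\partial_t\varphi_i-\partial_t\varphi_j,\qquad h_i=\frac1N\sum_j\kappa_{ij}.$$

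So $h$ is algebraic, and by its definition it is single-valued on $\Lambda$. The $k$-th elementary symmetric function of the $h_i$ is a rational section of $\mathcal O(k)$ on $\mathbb P(E)$ that becomes regular on $Z$. It therefore lies in
$$H^0(C,S^kE^*)=H^0(C,S^k(E^0)^*).$$
The equality holds because the other summands have ample duals. Holomorphic sections of a unitary flat bundle on $C$ are parallel. This proves (3.5.1).

For very general $(s,t)$, the blocks are those defined by the identities $h_i=h_j$ on the whole polydisc. Hence $\partial_t\varphi_i=\langle\alpha,\partial_t\bar y_i\rangle$. Differentiating in $\alpha$ and using (2.3.1) gives (3.5.2). $\square$

We also need a statement when $\mathcal B$ varies along $T$.

**3.6 Proposition.** *In the situation of (3.4), let $(s,t)$ be very general. There is an abelian subvariety $B_1\subset B_{s,t}$, constant along $T$, such that $dy_i(E^+_s)\subset\operatorname{Lie}B_1$ for all $i$.*

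*Proof.* If $E^+=0$, take $B_1=0$. If $E^0=0$, take $B_1=B_{s,t}$, using (3.2.1). Assume that both are non-zero.

**3.6.1** Let $\hat P$ be the blow-up of $\mathbb P(E)$ along $\mathbb P(E^+)$, with projection $q:\hat P\to\mathbb P(E^0)$. Its exceptional divisor is $D_0=\mathbb P(E^+)\times_C\mathbb P(E^0)$. We have
$$\mathcal O(1)(-D_0)=q^*\mathcal O(1),\qquad \mathcal O(1)|_{D_0}=\mathcal O(1,0),\qquad \mathcal O(-D_0)|_{D_0}=\mathcal O(-1,1).$$
We may assume that $Z$ maps to $\hat P$. Let $D=\sum m_kD_k$ be the pull-back of $D_0$. We claim that $\kappa=\kappa_{ij}$ is a section of $\mathcal H\otimes\mathcal L(-D)$.

Suppose not. Then
$$c=\min_k\frac{\operatorname{ord}_{D_k}\kappa}{m_k}$$
satisfies $0\le c<1$. Choose an integer $r>0$ with $rc\in\mathbb Z$. As a section of $\mathcal H^{\otimes r}\otimes\mathcal L^r(-rcD)$, the tensor $\kappa^{\otimes r}$ has non-zero restriction to $D_{\rm red}$.

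By (3.2.1), $\psi(\alpha)$ vanishes on the scheme $D$. So this restriction takes values in the $r$-th tensor power of the subbundle $\mathcal O_Z$ of (3.4.1). We obtain a non-zero section $\sigma$, on $D_{\rm red}$, of the pull-back of $\mathcal O(r-rc,rc)$.

Let $Z\to Z'\to\hat P$ be the Stein factorization. Every component of the inverse image of $D_0$ in $Z'$ is a divisor dominating $D_0$. Consequently every fibre of $D_{\rm red}\to Z'$ meets a component $D_k$ that dominates $D_0$. These fibres are connected and projective, so $\sigma$ is constant on them. Hence $\sigma$ is non-zero on some dominating component.

Its norm is a non-zero section of
$$S^{r-rc}(E^+)^*\otimes S^{rc}(E^0)^*$$
on $C$. This bundle has ample dual, a contradiction. The claim follows.

**3.6.2** Let $Z_1$ be a connected component of the fibre of $Z\to\mathbb P(E^0)$ over a general point $[\alpha]\in\mathbb P(E^0_s)$. It is a projective manifold on which $\mathcal L(-D)$ is trivial. Put $F=F_{s,t}$.

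By the claim, $\psi(\alpha)\in H^1(F,\mathcal O_F)$ lifts to
$$H^0(Z_1,\mathcal H)=\mathbb H^1(F\times Z_1,\mathcal C).$$
The long exact sequence of $\mathcal C$ and the Künneth formula now give $x_i^*\psi(\alpha)=x_j^*\psi(\alpha)$ in $H^1(Z_1,\mathcal O)$.

Write $\psi(\alpha)=a^*\bar\beta$ with $\beta\in E_s$. By conjugation, $(ax_i)^*\beta=(ax_j)^*\beta$ on $Z_1$ for all $i,j$. Since $\sum ax_i$ is constant on $Z_1$, all these forms vanish.

Let $B_1$ be the sum of the $\langle ax_i(Z_1)\rangle$, over all $i$ and all components $Z_1$. It is determined by images of first homology groups, so it is independent of the general $\alpha$. By construction $dy_i(E_s^+)\subset\operatorname{Lie}B_1$.

We have shown that every $\bar\beta$ in the image of the $t$-derivative of the period map restricts to zero on $B_1$. So the period map of $B_1$ has zero $t$-derivative at the very general point $(s,t)$, and hence everywhere. $\square$

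## §4. The variable part of the Albanese variety

**4.1** Keep the notation of (3.1). The groups $\pi_1(U)$ and $\pi_1(T)$ commute, so the variable parts of the families $\mathcal X_t\to U$ form a quotient $\mathcal B$ of $\mathcal A$. It has the following property, which passes to subschemes and quotients:

(4.1.1) *No non-zero class in $H^1(B_{s,t},\mathbb C)$ has finite orbit under $\pi_1(U)$.*

For very general $(s,t)$, this implies:

(4.1.2) *If all forms in $E^+_s$ restrict to zero on a subvariety $Z\subset B_{s,t}$, then $Z$ is a point.*

Indeed, $\langle Z\rangle$ extends to an abelian subscheme. Restriction from $E$ to the Hodge bundle of this subscheme is a split surjection that kills $E^+$. So that Hodge bundle is a summand of $E^0$ and has no ample part. The monodromy on $H^1(\langle Z\rangle,\mathbb Z)$ is then unitary, and hence finite. By (4.1.1), $\langle Z\rangle=0$.

**4.2 Proposition.** *Assume (4.1.1). Let $\mathcal S\subset\mathcal B$ be a subvariety dominating $S$ whose very general fibre has critical components. Let $\Sigma$ be such a component and $K$ the identity component of its stabilizer.*

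- (4.2.1) *The abelian variety $\langle\Sigma\rangle/K$ is constant along $T$.*
- (4.2.2) *If $\mathcal B=\mathcal B_0\times T$, then $\mathcal S=\mathcal S_0\times T$ for some $\mathcal S_0\subset\mathcal B_0$.*

*Proof.* The subvariety $K$ is defined over $S$, so it is the connected stabilizer of every conjugate of $\Sigma$. Dividing by it, we may assume that $K=0$ and $\mathcal B\ne0$. Then (3.4) applies.

Let $B_1$ be as in (3.6), and let $V_1\subset E_s$ be the annihilator of its Lie algebra. By symmetry of $dy_i$, the forms in $E_s^+$ annihilate $dy_i(V_1)$.

The image under $y_i$ of an open piece of a general translate of $V_1$ is Zariski dense in a subvariety of $B_{s,t}$ of the same dimension, since $y_i$ is algebraic. By (4.1.2), this subvariety is a point. Thus $dy_i(V_1)=0$. By symmetry again, $V_1$ annihilates the tangent spaces of $\Sigma$. Hence $\langle\Sigma\rangle\subset B_1$, which proves (4.2.1).

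Now let $\mathcal B=\mathcal B_0\times T$. By (3.5.1), the $h_i$ are constant in the directions of $E^+$. So (2.4) gives $d\bar y_i(E^+)=0$. By symmetry, $E^+$ annihilates the image of $d\bar y_i$, and by (4.1.2) the $\bar y_i$ are independent of $\alpha$.

By (3.5), the $h_i$ are then linear forms on $E^0_s$, and the monodromy permutes them. They vanish by (4.1.1). It follows from (2.3.1) that $\partial_ty_i$ is independent of $i$.

Finally, $\sum y_i$ is independent of $\alpha$ and defines a rational section of $\mathcal B$ over $S$. For general $t$ it gives an element of $\mathcal B_0(\mathbb C(U))$. By (4.1.1), $\mathcal B_0$ has no constant factor, so this group is finitely generated [Lang-Néron59]. In particular it is countable, and the section is independent of $t$.

Therefore $\partial_ty_i=0$ for every $i$. So $\partial_t$ is tangent to $\mathcal S$, which proves (4.2.2). $\square$

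**4.3 Theorem.** *Assume (4.1.1) and $\mathcal B\ne0$. After finite covers of $U$ and $T$, we have $\mathcal B=\mathcal B_0\times T$ and $a(\mathcal X)=\mathcal W_0\times T$. Moreover, there is a smooth dense open set $M\subset\mathcal W_0$ such that $a$ is smooth over $M\times T$.*

*Proof.* Put $\mathcal W=a(\mathcal X)$. Its fibres are irreducible, of constant dimension $d$. Let $\Xi\subset\mathcal W$ be the image of the locus where the differential of $a$ along the fibres of $\mathcal X\to S$ has rank less than $d$. It meets every fibre of $\mathcal W\to S$ in a proper closed subset. So its divisorial components dominate $S$. Call their union $\mathcal D$.

Let $F,B,W,D$ be very general fibres. Every component $\Sigma$ of $D$ is critical. Indeed, choose a component of the degeneracy locus in $F$ that dominates $\Sigma$. At a general point $x$ of this component, $da(T_xF)$ contains $T_{a(x)}\Sigma$ and has dimension at most $d-1$. So the two spaces are equal.

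**4.3.1** We show that $\mathcal B$ is constant along $T$. Let $B^\sharp$ be the sum of the simple abelian subvarieties of $B$ that vary along $T$, and let $B^\flat$ be the sum of the others. They have no common isogeny factor.

By (4.1.2), an elliptic quotient of $B$ has $E=E^+$. By (3.2.1), it is constant along $T$. So all simple factors of $B^\sharp$ have dimension at least two.

Let $\rho:B\to B/B^\flat$ be the projection, and let $\Sigma$ be $W$ or a component of $D$, with connected stabilizer $K$. By (4.2.1), $\rho(\Sigma)$ is a translate of $\rho(K)$.

Since $\langle W\rangle=B$, it follows that $B^\sharp$ stabilizes $W$. In particular, the fibres of $\rho|_W$ all have the same dimension. If $\Sigma$ is a component of $D$, then $\rho(K)$ therefore has codimension at most one. It must then be all of $B/B^\flat$. Hence $B^\sharp$ stabilizes $D$ as well.

Suppose that $B^\sharp\ne0$. A general $B^\sharp$-orbit in $W$ avoids $D$ and the singular locus of $W$. It meets the remaining critical values in codimension at least two. Its inverse image is a general fibre of $F\to W/B^\sharp$, so it is smooth with ample canonical bundle. A component dominating the orbit contradicts (1.4).

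**4.3.2** We may now assume that $\mathcal B=\mathcal B_0\times T$. By (4.2.2), $\mathcal W=\mathcal W_0\times T$ and $\mathcal D=\mathcal D_0\times T$. The other components of $\Xi$ have dimension at most $\dim\mathcal W_0-1$. So $\Xi$ does not dominate $\mathcal W_0$. Let $M$ be the complement, in the smooth locus of $\mathcal W_0$, of the closure of the image of $\Xi$. $\square$

**4.4 Proof of (0.6.1), (0.6.2) and (0.9).** Let $\mathcal X\to U\times T$ be a deformation of $f$, and suppose that $d=d(f)>0$. Apply (4.3) and take the Stein factorization over $M\times T$. After finite étale covers of $M$ and $T$, we obtain a family
$$\mathcal G\to M'\times T$$
of relative dimension $n-d$, with a dominant, generically finite map $\mathcal G_t\to\mathcal X_t$ for every $t$. Its fibres are components of smooth fibres of $a$. They are canonically polarized by adjunction. Let $\mu$ be its moduli map. There are three cases.

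(i) *The map $\mu$ is independent of $t$.* By (1.1), the $\mathcal G_t$ are isomorphic over $M'$. So, for general $s$, all $F_{s,t}$ are dominated by members of a fixed finite set of varieties. By (1.2), their isomorphism class is independent of $t$. The same then holds for every $s$, and (1.1), applied to the original deformation, gives $\mathcal X_t\simeq X$.

(ii) *We have $d<n$, and $\mu$ is independent of the point of $M'$.* Then $\mathcal G_{t_0}$ becomes a product on a finite étale cover of $M'$. By (1.3), the general fibre of $f$ does not have big cotangent bundle.

(iii) *The map $\mu$ depends on both variables.* Restricting $\mathcal G_t$, for general $t$, to a general curve in $M'$ gives a non-isotrivial, non-rigid family of fibre dimension $n-d$.

If $d=n$, we are in case (i). This proves (0.6.1). In the situation of (0.6.2), case (ii) is excluded by hypothesis and case (iii) by (0.1).

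For (0.9), let $f$ be a counterexample of smallest fibre dimension, with a non-trivial deformation, and suppose that $d>0$. Only case (iii) is possible. Ampleness of the cotangent bundle is open and passes to submanifolds. So, after shrinking its base, the family in (iii) is a counterexample of smaller fibre dimension. Hence $d=0$. $\square$

## §5. Birational Albanese maps

We now take $\mathcal B=\mathcal A$. It may have constant factors, and it may be constant altogether.

**5.1 Theorem.** *Let $\mathcal X\to U\times T$ be a family with a fibre $F_0$ as in (0.6.3). Then the isomorphism class of $F_{s,t}$ is independent of $s$ or independent of $t$.*

*Proof.* Consider the condition that some fibre of the Albanese map is a single reduced point. It is open in smooth projective families. So the general $F=F_{s,t}$ is birational to its Albanese image.

That image is a component of the inverse image of $W=a(F)$ under an isogeny. Thus $F$ is birational to a finite étale cover of a resolution of $W$. In particular, $W$ is of general type and has a finite stabilizer $G$. So (3.4) applies to $\mathcal S=a(\mathcal X)$.

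**5.1.1** Case (2.5.3) does not occur for a very general fibre. Otherwise its isogeny would extend over $S$, and by (3.1) the dimension equality would hold for $F_0$ too. Then an isogeny $p:\operatorname{Alb}F_0\to B'\times B''$ would map the Albanese image of $F_0$ onto a product $W'\times W''$. Both factors have positive dimension, since they generate $B'$ and $B''$.

Choose an isogeny $p^\dagger$ with $pp^\dagger=[k]$. The components of $[k]^{-1}(W'\times W'')$ are products. So a component of the pull-back of $F_0$ by $p^\dagger$ would be birational to a product, contrary to the hypothesis.

**5.1.2** We claim that $\mathcal A$ is constant along $U$ or along $T$. Suppose that it varies along $U$, so that $E^+\ne0$.

Let $B_1\subset A=A_{s,t}$ be as in (3.6). Form blocks using the map $\Lambda_W\to A/B_1$. Its branches are constant in the directions of $E^+$, so $d\bar y_i(E^+)=0$ by (2.4). Now apply (2.5).

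In case (2.5.2), we have $dy_i(E^+)=0$. By symmetry, the forms in $E^+_s$ restrict to zero on $W$. This is impossible, because $\langle W\rangle=A$.

In case (2.5.1), the $y_i$ are constant modulo $B_1$. Hence $B_1=A$, and $\mathcal A$ is constant along $T$. This proves the claim.

**5.1.3** The statement of the theorem is symmetric in $U$ and $T$, so we may assume that $\mathcal A=\mathcal A_0\times T$. This time form blocks using the function $h$ of (3.5).

Suppose first that the $\bar y_i$ are independent of $\alpha$ on the polydisc. By (3.5.2), so is $\partial_ty_i$. Thus, for fixed $s$ and for $t$ in a disc, the $W_{s,t}$ are translates of each other. The corresponding $F_{s,t}$ lie in countably many birational classes. By (1.2), their isomorphism class is independent of $t$.

Otherwise, (2.5.2) holds for very general $(s,t)$. A constant difference $y_i-y_j$ belongs to the stabilizer $G$, so the points of a block have the same image in $W/G$.

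The map $(y,\alpha)\mapsto(\alpha,h(y,\alpha))$ sends $\Lambda_W$ dominantly onto the reduced hypersurface
$$\Pi_s=\Big\{(\alpha,z)\in E_s\times\mathbb C\ :\ \prod_i\big(z-h_i(\alpha)\big)=0\Big\},$$
and its general fibres are the blocks. Therefore $\Pi_s$ dominates $W/G$.

For fixed $t$, parallel transport identifies the hypersurfaces $\Pi_s$, by (3.5.1). The varieties $W/G$ are of general type, so they lie in finitely many birational classes, as in (1.2). Each $F_{s,t}$ is birational to a finite étale cover of a resolution of the corresponding $W/G$. By (1.2), its isomorphism class is independent of $s$.

In either case the conclusion extends from the general fibres to all fibres, since the moduli scheme is separated. $\square$

**5.2 Proof of (0.6.3).** Apply (5.1) to a deformation of $f$. Since $f$ is not isotrivial, the isomorphism class of $F_{s,t}$ is independent of $t$. By (1.1), $f$ is rigid. $\square$
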